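\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbf{C}}
\def\E{\mathcal{E}}
\def\Ss{\mathfrak{S}}
\def\AT{\operatorname{AT}}
\def\sgn{\operatorname{sgn}}
\def\Sym{\operatorname{Sym}}

\title{A Hadamard inequality for Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the numbers of even and odd Latin squares of order $n$ differ by at most $(n!)^{n/2}$. This improves Alpoge's estimate by a factor exponential in $n^2$, and is an equality for $n=2$ and $n=4$. More generally, we prove square-root cancellation for the signs of the edge colorings of every simple regular bipartite graph, show that the exponent is optimal as the degree grows, and obtain a similar bound for graphs that are not bipartite. The upper bounds follow from an exact computation of the operator norm of a determinant of anticommuting variables.
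\end{abstract}

\maketitle

\section{Introduction}

The objects of this paper are certain signed counts of edge colorings. Let $G$ be a simple $k$-regular graph with a totally ordered vertex set, and color its edges properly with $1,\dots,k$. At each vertex, reading the colors in the order of the neighbors gives a permutation of $[k]$. The \emph{sign} of the coloring is the product of the signs of these permutations. We write $\AT(G)$ for the sum of the signs of all such colorings. Its absolute value does not depend on the order of the vertices. A coloring of $K_{n,n}$ is a Latin square, and $\AT(K_{n,n})$ is the \emph{Alon--Tarsi constant}: the number of even Latin squares of order $n$ minus the number of odd ones.

Our question is how large $\AT(G)$ can be. These sums go back to Penrose \cite{penrose} in the cubic case, and they have mostly been studied for the consequences of their being nonzero. If $\AT(G)\neq0$ then $G$ is $k$-edge-choosable \cite{at,eg}. The conjecture of Alon and Tarsi that $\AT(K_{n,n})\ne0$ for even $n$ implies Rota's basis conjecture in even dimension and characteristic zero \cite{hr}. It holds for $n=p\pm1$ with $p$ an odd prime, by theorems of Drisko \cite{drisko} and Glynn \cite{glynn}.

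On the question of size, Stones and Wanless \cite{sw} conjectured that even and odd Latin squares are asymptotically equinumerous. Alpoge \cite{alpoge} proved this with square-root cancellation; see also Cavenagh and Wanless \cite{cw}. His argument builds on work of Kumar and Landsberg \cite{kl}, and expresses the Alon--Tarsi constant as a multiple of the integral of $\prod g_{ij}$ over $\mathrm{SU}_n$. Bounding the integrand by $n^{-n^2/2}$ gives
\begin{equation}\label{eq:old}
|\AT(K_{n,n})|\le n^{n^2/2}\bigl(4e^{-3/2}+o(1)\bigr)^{n^2},
\end{equation}
which is the best earlier estimate that we know of. We sharpen it and extend it to other graphs.

\begin{theorem*}
Let $G$ be a simple $k$-regular graph on $N$ vertices.
\begin{enumerate}
\item If $G$ is bipartite then $|\AT(G)|\le (k!)^{N/4}$. In particular,
\[
|\AT(K_{n,n})|\le (n!)^{n/2}.
\]
\item In general, $|\AT(G)|\le(2^k k!)^{N/4}$.
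\end{enumerate}
\end{theorem*}

The bound for Latin squares is smaller than \eqref{eq:old} by a factor $(4/e+o(1))^{n^2}$. For $n=2,4,6,8$ the Alon--Tarsi constant has been computed (see \cite{janssen,sw}), and its ratio to $(n!)^{n/2}$ is $1$, $1$, $0.53\ldots$ and $0.47\ldots$, respectively. One consequence of the theorem is that, when $k\geq 12$, the sign of a random coloring of \emph{any} simple $k$-regular bipartite graph has exponentially small bias. Another is that even and odd $1$-factorizations of complete graphs are asymptotically equinumerous.

Our second result, Theorem~\ref{thm:lower}, supplies graphs with large signed counts. Let $\beta_k$ be the supremum of $|\AT(G)|^{1/n}$ over all $n$ and all simple $k$-regular bipartite graphs with $n$ vertices on each side. Together the two results give
\begin{equation}\label{eq:beta}
k!\,k^{-k/2}\le\beta_k\le\sqrt{k!}.
\end{equation}
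Hence $\beta_k=k^{k/2}e^{O(k)}$. The upper bound is attained for $k=2$ and $k=4$. We do not determine $\beta_k$ exactly for the other $k\ge3$. Nor do we prove any lower bound for $K_{n,n}$ itself, so the Alon--Tarsi conjecture is not settled here.

The relation between Latin squares, Young symmetrizers and anticommuting variables is due to Huang and Rota \cite{hr}. The new ingredient is Theorem~\ref{thm:norm}: multiplication by the determinant of a $k$-by-$k$ matrix of generators of an exterior algebra has operator norm exactly $\sqrt{k!}$. We prove this by writing the identity operator as an explicit average of sums of squares. The verification is an alternating cancellation of Koszul type. Sra \cite[Section~2.4]{sra} uses a cancellation of the same kind to compare immanants, although we do not need his results.

The paper is arranged as follows. Section~\ref{sec:background} fixes notation for exterior algebras, and Section~\ref{sec:norm} computes the operator norm. In Section~\ref{sec:tensors} we read this computation as an extension of Hadamard's inequality to Young symmetrizers. Section~\ref{sec:upper} proves the theorem above and its consequences. Section~\ref{sec:lower} contains the lower bound.

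\subsection*{Conventions}
We write $[k]=\{1,\dots,k\}$. Integrals over the unitary group $\mathrm U_k$ are taken against Haar probability measure. For an array $m$ of nonnegative integers, $m!$ is the product of the factorials of its entries.

\section{Exterior algebra background}\label{sec:background}

Let $\E$ be the complex exterior algebra on generators $x_{ia}$, where $i\in[N]$ is called the \textbf{row} and $a\in[M]$ the \textbf{color}. The integers $N$ and $M$ are as large as each statement requires. Give $\E$ the Hermitian inner product in which the ordered monomials are orthonormal. We also write $x_{ia}$ for the operator of left multiplication by this generator, and $\partial_{ia}$ for its adjoint. The $x_{ia}$ anticommute among themselves, as do the $\partial_{ia}$, and
\begin{equation}\label{eq:car}
\partial_{ia}x_{jb}+x_{jb}\partial_{ia}=\delta_{ij}\delta_{ab}.
\end{equation}
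In particular, a product of two of these operators from one row commutes with those from every other row.

For $v=\sum_i c_ie_i\in\CC^N$ put $x_a(v)=\sum_i c_ix_{ia}$. Given a set of colors $T=\{t_1<\dots<t_q\}$ and vectors $v_1,\dots,v_q\in\CC^N$, their \textbf{anticommuting determinant} is
\begin{equation}\label{eq:D}
\begin{split}
D_T(v_1,\dots,v_q)
&=\sum_{\sigma\in\Ss_q}\sgn(\sigma)\,x_{t_{\sigma(1)}}(v_1)\cdots x_{t_{\sigma(q)}}(v_q)\\
&=\sum_{\sigma\in\Ss_q}x_{t_1}(v_{\sigma(1)})\cdots x_{t_q}(v_{\sigma(q)}).
\end{split}
\end{equation}
The second expression comes from sorting each term by color. It shows that $D_T$ is a symmetric multilinear function of the vectors.

\section{The norm of an anticommuting determinant}\label{sec:norm}

In this section we prove the inequality on which all of our upper bounds rest.

\begin{theorem}\label{thm:norm}
If $v_1,\dots,v_k$ are orthonormal and $|T|=k$, then
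\[
\|D_T(v_1,\dots,v_k)\,\psi\|\le\sqrt{k!}\,\|\psi\|
\]
for every $\psi\in\E$. Equality holds for $\psi=1$.
\end{theorem}

\begin{remark}
The theorem says that $\|\omega\psi\|\le\|\omega\|\,\|\psi\|$ for a particular form $\omega$. This fails for general forms. If $\omega=\sum_{i=1}^Nx_{i1}x_{i2}$, then $\|\omega\|^2=N$, whereas $\|\omega^{j+1}\|^2=(j+1)(N-j)\|\omega^j\|^2$.
\end{remark}

\subsection{A sum of squares}
For a square matrix $X$, let $\Delta_r(X)$ be its leading principal minor of size $r$, with $\Delta_0=1$.

\begin{proposition}\label{prop:integral}
If $X$ and $Y$ are complex $k$-by-$k$ matrices with $X+Y=tI$, then
\[
t^k=\sum_{r=0}^k\binom kr\int_{\mathrm U_k}\Delta_r(U^*XU)\,\bigl((U^*YU)_{kk}\bigr)^{k-r}\,dU.
\]
\end{proposition}

We defer the proof to Section~\ref{ssec:proof}. For $U\in\mathrm U_k$ and $i,a\in[k]$, put $x^U_{ia}=\sum_{b=1}^kx_{ib}U_{ba}$, and let $\partial^U_{ia}$ be its adjoint. For $S=\{i_1<\dots<i_r\}\subset[k]$ define an operator on $\E$ by
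\[
B^U_S=\Bigl(\sum_{\sigma\in\Ss_r}\sgn(\sigma)\,x^U_{i_1\sigma(1)}\cdots x^U_{i_r\sigma(r)}\Bigr)\prod_{i\in[k]\setminus S}\partial^U_{ik},
\]
the last product being taken in increasing order.

\begin{proposition}\label{prop:sos}
As operators on $\E$,
\[
\sum_{S\subset[k]}\frac1{|S|!}\int_{\mathrm U_k}(B^U_S)^*B^U_S\,dU=1.
\]
\end{proposition}

\begin{proof}
First let $E^1,\dots,E^k$ be complex $k$-by-$k$ matrices, and set $F^i=I-E^i$. For $S=\{i_1<\dots<i_r\}$ put
\[
Q^U_S=\sum_{\sigma,\tau\in\Ss_r}\sgn(\sigma\tau)\prod_{s=1}^r(U^*E^{i_s}U)_{\sigma(s)\tau(s)}\prod_{i\in[k]\setminus S}(U^*F^iU)_{kk}.
\]
Apply Proposition~\ref{prop:integral} to $X=\sum z_iE^i$, $Y=\sum z_iF^i$ and $t=\sum z_i$. Comparing coefficients of $z_1\cdots z_k$ gives
\[
k!=\sum_{r=0}^k\binom kr(k-r)!\sum_{|S|=r}\int Q^U_S\,dU,
\]
that is,
\begin{equation}\label{eq:polarized}
\sum_{S\subset[k]}\frac1{|S|!}\int Q^U_S\,dU=1.
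\end{equation}

This is a polynomial identity of degree at most one in the entries of each $E^i$. It therefore remains true when the entries are operators, provided that the entries of $E^i$ commute with those of $E^j$ for $i\ne j$. We may thus take $E^i_{ab}=\partial_{ia}x_{ib}$. By \eqref{eq:car} we then have $F^i_{ab}=x_{ib}\partial_{ia}$, and so
\[
(U^*E^iU)_{ab}=\partial^U_{ia}x^U_{ib},\qquad
(U^*F^iU)_{kk}=x^U_{ik}\partial^U_{ik}.
\]

It remains to identify $Q_S^U$. Each term of $B^U_S$ is a signed product $y_1\cdots y_k$ with one factor from each row, and the rows occur in the same order in all terms. For two such products,
\[
(y_1\cdots y_k)^*(y_1'\cdots y_k')=\prod_{s=1}^k y_s^*y_s',
\]
since the innermost pair $y_1^*y_1'$ commutes with all the other factors, and so on outward. Hence $Q^U_S=(B^U_S)^*B^U_S$, and \eqref{eq:polarized} is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
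Unitary transformations of $\CC^N$ and permutations of the colors act on $\E$ by isometric algebra automorphisms. So we may assume that $v_i=e_i$ and $T=[k]$. Write $D=D_{[k]}(e_1,\dots,e_k)$. Then $B^U_{[k]}$ is multiplication by $\det(U)D$. All the terms in Proposition~\ref{prop:sos} are positive semidefinite, and keeping only $S=[k]$ gives $\|D\psi\|^2\le k!\,\|\psi\|^2$. Finally, $D$ is a signed sum of $k!$ distinct monomials, so $\|D\|^2=k!$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:integral}}\label{ssec:proof}
Both sides are polynomial in $t$ and $X$, and invariant under unitary conjugation of $X$. Hermitian matrices are Zariski dense, so we may assume that $X=\operatorname{diag}(\lambda_1,\dots,\lambda_k)$. Put $\xi=(U^*XU)_{kk}$ and
\[
I_{r,j}=\int\Delta_r(U^*XU)\,\xi^j\,dU.
\]
Since $(U^*YU)_{kk}=t-\xi$, the right side of the proposition is
\[
\sum_{d=0}^k\binom kd\,t^{k-d}\sum_{r+j=d}(-1)^j\binom djI_{r,j}.
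\]
The term $d=0$ is $t^k$. We show that the inner sum vanishes for $1\le d\le k$, one monomial at a time.

\begin{lemma}\label{lem:coefficient}
Let $\lambda^\alpha$ be a monomial of degree $d$ involving exactly $\ell$ of the variables, where $1\le d\le k$. Set $b_{-1}=b_k=0$ and
\[
b_r=\frac{(k-1-r)!}{(k+d-1-r)!}\binom{\ell-1}{r}\qquad(0\le r\le k-1).
\]
If $r+j=d$, then the coefficient of $\lambda^\alpha$ in $\binom djI_{r,j}$ is $d!\,(b_{r-1}+b_r)$.
\end{lemma}

\begin{proof}
If $r=k$ then $I_{k,0}=\lambda_1\cdots\lambda_k$ and $k!\,b_{k-1}=\binom{\ell-1}{k-1}$, so the claim holds. Assume that $r<k$.

Let $u$ be the last column of $U$ and put $p_i=|u_i|^2$, so that $\xi=\sum p_i\lambda_i$. Let $X'$ be the leading principal submatrix of $U^*XU$ of size $k-1$. The cofactor formula gives
\[
\det(sI+X')=u^*\operatorname{adj}(sI+X)\,u=\sum_ip_i\prod_{h\ne i}(s+\lambda_h).
\]
Thus the sum of the principal minors of $X'$ of size $r$ is $\sum_{|R|=r}\lambda^R\sum_{i\notin R}p_i$, where $R\subset[k]$ and $\lambda^R=\prod_{h\in R}\lambda_h$. Permuting the first $k-1$ columns of $U$ preserves both Haar measure and $\xi$. Therefore
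\[
I_{r,j}=\binom{k-1}r^{-1}\sum_{|R|=r}\lambda^R\sum_{i\notin R}\int p_i\,\xi^j\,dU.
\]

The vector $(p_1,\dots,p_k)$ is uniformly distributed on the simplex, so its moments are $\int p^\gamma\,dU=(k-1)!\,\gamma!/(k-1+|\gamma|)!$. By the multinomial theorem,
\[
\int p_i\,\xi^j\,dU=\frac{j!\,(k-1)!}{(k+j)!}\sum_{|\gamma|=j}(\gamma_i+1)\lambda^\gamma.
\]
If $\lambda^R\lambda^\gamma=\lambda^\alpha$, then $R$ lies in the support of $\alpha$, and $\gamma_i=\alpha_i$ for $i\notin R$. So the coefficient we want is
\[
d!\,\frac{(k-1-r)!}{(k+j)!}\sum_{\substack{R\subset\operatorname{supp}\alpha\\|R|=r}}\ \sum_{i\notin R}(\alpha_i+1).
\]
The double sum equals
\[
d\binom{\ell-1}r+(k-r)\binom\ell r=(k-r)\binom{\ell-1}{r-1}+(k+j)\binom{\ell-1}r,
\]
and the lemma follows.
\end{proof}

By the lemma, the coefficient of $\lambda^\alpha$ in $\sum_{r+j=d}(-1)^j\binom djI_{r,j}$ telescopes to $d!\,(b_d+(-1)^db_{-1})$. This is zero because $\ell\le d$. The proposition is proved. \qed

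\section{Symmetrized tensors}\label{sec:tensors}

Let $\lambda$ be a partition with $j$ parts and conjugate $\lambda'$. Place a vector $v_{ia}\in\CC^N$ in each box $(i,a)$ of its diagram. Symmetrizing along rows and then taking exterior products down columns produces the tensor
\[
Y_\lambda(v)=\sum_{\sigma_1\in\Ss_{\lambda_1},\dots,\sigma_j\in\Ss_{\lambda_j}}\ \bigotimes_{a=1}^{\lambda_1}\ \bigwedge_{i=1}^{\lambda'_a}v_{i\sigma_i(a)}.
\]
The exterior powers are normed so that the ordered wedges of standard basis vectors are orthonormal.

\begin{corollary}\label{cor:young}
If the vectors in each row are orthonormal, then
\[
\|Y_\lambda(v)\|^2\le\lambda_1!\cdots\lambda_j!.
\]
\end{corollary}

\begin{proof}
Sorting monomials by color identifies $\E$ isometrically with $(\bigwedge\CC^N)^{\otimes M}$. By the second expression in \eqref{eq:D}, this identifies $Y_\lambda(v)$ with
\[
\pm\prod_{i=1}^jD_{[\lambda_i]}(v_{i1},\dots,v_{i\lambda_i}).
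\]
Apply Theorem~\ref{thm:norm} once for each row.
\end{proof}

Nothing is assumed about the angles between vectors in different rows. When $\lambda$ is a single column, the corollary is Hadamard's determinant inequality.

\begin{example}\label{ex:rectangles}
Take $\lambda=(n^j)$ and put $e_1,\dots,e_n$ in every row. The nonzero terms of $Y_\lambda(v)$ correspond to $j$-by-$n$ Latin rectangles. The \textbf{pattern} of a rectangle is the list of the sets of entries in its columns, and its \textbf{column sign} is the product of the signs of the permutations that sort its columns. Let $c(P)$ be the sum of the column signs of the rectangles with pattern $P$; these sums were studied by Kumar \cite{kumar}. The corollary says that
\[
\sum_Pc(P)^2\le(n!)^j.
\]

For even $n$, equality holds at $j=2$ as well as at $j=1$. To see this, let $\pi$ be the permutation carrying the first row of a rectangle to the second, and let $z(\pi)$ be its number of cycles. The $2^{z(\pi)}$ rectangles with the same pattern are obtained by exchanging the two rows along sets of cycles. An exchange along a cycle of length $\ell$ multiplies the column sign by $(-1)^\ell$. Hence $\sum_Pc(P)^2=n!\sum_\pi2^{z(\pi)}$, where $\pi$ runs over the permutations whose cycles all have even length. The last sum has exponential generating function $(1-s^2)^{-1}$, so it equals $n!$. Thus $\psi=1$ is not the only extremal vector in Theorem~\ref{thm:norm}: the determinant itself is another.
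\end{example}

\section{Signed edge colorings}\label{sec:upper}

In this section $G$ is a simple $k$-regular graph with vertex set $[N]$, and the set of colors is $[k]$.

\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
Let $d_v$ be the number of neighbors of $v$ that are smaller than $v$. Then
\[
\AT(G)^2\le\prod_{v=1}^N\frac{k!}{d_v!}.
\]
\end{theorem}

\begin{proof}
For a vertex $v$ with larger neighbors $w_1<\dots<w_q$, where $q=k-d_v$, put
\[
P_v=\prod_{s=1}^q\Bigl(\sum_{a=1}^kx_{va}x_{w_sa}\Bigr)\in\E.
\]
These elements have even degree, so they commute. Let $\psi_0=1$ and $\psi_v=P_v\psi_{v-1}$.

We first check that $\|\psi_N\|=|\AT(G)|$. The terms in the expansion of $\psi_N$ are indexed by assignments of colors to edges, and such a term is nonzero exactly when the coloring is proper. Each of its factors corresponds to an end of an edge. Sort the factors by their vertex, and then by the other end of the edge. This rearrangement does not depend on the coloring. Afterwards the factors at $v$ multiply to $x_{v1}\cdots x_{vk}$ times the sign of the permutation read at $v$. Hence $\psi_N$ is $\pm\AT(G)$ times the product of all the generators.

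We now compare $\psi_v$ with $\psi_{v-1}$. For $T\subset[k]$, let $x_{v,T}$ be the ordered product of the $x_{va}$ with $a\in T$. Moving the generators of row $v$ to the left gives
\[
P_v=\pm\sum_{|T|=q}x_{v,T}\,D_T(e_{w_1},\dots,e_{w_q}).
\]
The element $\psi_{v-1}$ is homogeneous of degree $d_v=k-q$ in row $v$. So we can write
\[
\psi_{v-1}=\sum_{|T|=q}x_{v,[k]\setminus T}\,\phi_T,
\]
where the $\phi_T$ do not involve row $v$, and $\sum_T\|\phi_T\|^2=\|\psi_{v-1}\|^2$. In the product of these two sums only the terms with the same $T$ survive:
\[
\psi_v=x_{v,[k]}\sum_{|T|=q}\pm D_T(e_{w_1},\dots,e_{w_q})\,\phi_T.
\]
Because $G$ is simple, the vectors $e_{w_s}$ are orthonormal. Theorem~\ref{thm:norm} and the Cauchy--Schwarz inequality give
\[
\|\psi_v\|^2\le q!\Bigl(\sum_T\|\phi_T\|\Bigr)^2\le q!\binom kq\|\psi_{v-1}\|^2=\frac{k!}{d_v!}\,\|\psi_{v-1}\|^2.
\]
Multiplying these inequalities over $v$ proves the theorem.
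\end{proof}

\begin{corollary}\label{cor:main}
We have $|\AT(G)|\le(2^kk!)^{N/4}$. If $G$ is bipartite with $n$ vertices on each side, then $|\AT(G)|\le(k!)^{n/2}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:upper} to an order of the vertices and to its reverse, and multiply:
\[
\AT(G)^4\le\prod_v k!\binom{k}{d_v}\le(2^kk!)^N.
\]
If $G$ is bipartite, list one side first. Then $d_v=0$ on that side and $d_v=k$ on the other.
\end{proof}

\begin{example}
Both Latin squares of order $2$ are even, as are all $576=(4!)^2$ Latin squares of order $4$. Since $\AT$ is multiplicative over components, disjoint unions of copies of $K_{2,2}$, or of copies of $K_{4,4}$, attain the bipartite bound. Thus $\beta_2=\sqrt2$ and $\beta_4=\sqrt{24}$. The bound does not extend to multigraphs, where one orders the edges at each vertex: two vertices joined by $k$ parallel edges have signed count $\pm k!$.
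\end{example}

\subsection{Equidistribution of signs}
When $G$ has a proper $k$-edge-coloring, its \textbf{bias} is $|\AT(G)|$ divided by the number of such colorings.

\begin{corollary}
If $G$ is bipartite with $n$ vertices on each side, then its bias is at most $\bigl(k^k/(k!)^{3/2}\bigr)^n$. For $k\ge12$ this is less than $0.86^n$.
\end{corollary}

\begin{proof}
Schrijver \cite{schrijver} proved that a $k$-regular bipartite graph on $2n$ vertices has at least $((k!)^2/k^k)^n$ proper $k$-edge-colorings. With Corollary~\ref{cor:main} this gives the first claim. The quantity $k^k/(k!)^{3/2}$ equals $0.850\ldots$ at $k=12$. Passing from $k$ to $k+1$ multiplies it by $(1+1/k)^k/\sqrt{k+1}$, which is less than one for $k\ge12$.
\end{proof}

\begin{corollary}
As $N\to\infty$ through even integers, the bias of $K_N$ is at most $N^{-(1/4+o(1))N^2}$.
\end{corollary}

\begin{proof}
The number of $1$-factorizations of $K_N$ is $N^{(1/2+o(1))N^2}$ \cite{cameron}. Corollary~\ref{cor:main} gives $|\AT(K_N)|\le N^{(1/4+o(1))N^2}$.
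\end{proof}

\section{Graphs with large signed counts}\label{sec:lower}

Here we prove the left inequality of \eqref{eq:beta}. It follows from the next result on letting $n\to\infty$.

\begin{theorem}\label{thm:lower}
If $n>k^2$, there is a simple $k$-regular bipartite graph $G$ with $n$ vertices on each side such that
\[
|\AT(G)|\ge\tfrac12\,k^{-2k^2}\bigl(k!\,k^{-k/2}\bigr)^n.
\]
\end{theorem}

We first find a multigraph with a large signed count and few repeated edges, and then remove the repetitions. Let $\mathcal M$ be the set of $n$-by-$n$ nonnegative integer matrices whose row and column sums all equal $k$. Work in $\E$ with $N=n$ and $M=k$. For a row $m_u$ of $m\in\mathcal M$, let $D(m_u)$ be the value of $D_{[k]}$ on the list containing $m_{uw}$ copies of each $e_w$. Define $A(m)$ by
\[
D(m_1)\cdots D(m_n)=A(m)\,\Omega,
\]
where $\Omega$ is the product of all the generators in a fixed order. If $m$ is the $\{0,1\}$-matrix of a simple bipartite graph $G$, then $A(m)=\pm\AT(G)$. Indeed, the first expression in \eqref{eq:D} supplies the signs at the vertices $u$, and sorting the generators supplies the signs at the vertices $w$.

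The \textbf{excess} of $m$ is $kn$ minus the number of its nonzero entries. It is zero exactly when $m$ is a $\{0,1\}$-matrix.

\begin{lemma}\label{lem:moment}
Some $m\in\mathcal M$ of excess at most $2k^2$ has $A(m)^2\ge\frac12(k!)^{2n}k^{-kn}$.
\end{lemma}

\begin{proof}
Let $y$ be an $n$-by-$n$ matrix of commuting variables, with rows $y_u$. Group the product of all the $x_a(y_u)$ first by $a$, and then by $u$. Since $x_1(y_u)\cdots x_k(y_u)=D_{[k]}(y_u,\dots,y_u)/k!$, we obtain
\[
\pm\det(y)^k=\sum_{m\in\mathcal M}A(m)\,\frac{y^m}{m!}.
\]
Use the Fischer inner product, in which the $y^m/\sqrt{m!}$ are orthonormal and differentiation is adjoint to multiplication. Cayley's identity \cite{css} states that
\[
\det(\partial/\partial y)\,\det(y)^s=s(s+1)\cdots(s+n-1)\det(y)^{s-1}.
\]
Applying it $k$ times gives
\[
Z:=\sum_{m}\frac{A(m)^2}{m!}=\|\det(y)^k\|^2\ge(n!)^k.
\]

Choose $m$ at random with probability $A(m)^2/(m!\,Z)$. The polynomial $\det(y)^k$ is an $\mathrm{SU}_n$-invariant vector in $(\Sym^k\CC^n)^{\otimes n}$, with one tensor factor for each row of $y$. The partial trace onto one factor of the projection onto this vector commutes with $\mathrm{SU}_n$, so it is scalar by Schur's lemma. Its diagonal entries form the distribution of that row of $m$. Hence each row is a uniformly random multiset of $k$ elements of $[n]$, and each entry is nonzero with probability $k/(n+k-1)$. The expected excess is
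\[
kn-\frac{kn^2}{n+k-1}=\frac{nk(k-1)}{n+k-1}<k^2.
\]
By Markov's inequality, the matrices of excess at most $2k^2$ contribute at least $Z/2$ to the sum defining $Z$.

On the other hand, take two sets, each divided into $n$ blocks of size $k$. Exactly $(k!)^{2n}/m!$ bijections between them send $m_{uw}$ elements of block $u$ to block $w$ for all $u,w$. Therefore
\[
\sum_m\frac1{m!}=\frac{(kn)!}{(k!)^{2n}}\le\frac{k^{kn}(n!)^k}{(k!)^{2n}}.
\]
Comparing this with $Z/2\ge(n!)^k/2$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:switch}
Suppose that $n>k^2$ and that $m\in\mathcal M$ has positive excess. Then some $m'\in\mathcal M$ of smaller excess has $|A(m')|\ge|A(m)|/k$.
\end{lemma}

\begin{proof}
Write $D=D_{[k]}$. For any vectors $v,w_2,\dots,w_k$ we have
\[
D(v,w_2,\dots,w_k)\,D(v,\dots,v)=0,
\]
since every term contains some $x_a(v)$ twice. Polarizing in $v$ gives the exchange relation
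\begin{multline}\label{eq:exchange}
D(w_1,\dots,w_k)\,D(z_1,\dots,z_k)\\
=-\sum_{i=1}^kD(z_i,w_2,\dots,w_k)\,D(w_1,z_1,\dots,\widehat{z_i},\dots,z_k).
\end{multline}

Choose a row $m_u$ with an entry at least two. List the corresponding standard basis vectors as $w_1,\dots,w_k$, with $w_1=w_2$. At most $k^2$ rows have support meeting that of $m_u$, so there is a row $m_{u'}$ with disjoint support. List its vectors as $z_1,\dots,z_k$. Multiplying \eqref{eq:exchange} by the determinants of the other rows expresses $A(m)$ as a signed sum of $k$ numbers $A(m')$ with $m'\in\mathcal M$. In each $m'$, row $u$ has one more nonzero entry than before, and row $u'$ has no fewer. So every $m'$ has smaller excess, and the largest of the $k$ terms has absolute value at least $|A(m)|/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Start with the matrix given by Lemma~\ref{lem:moment}. After at most $2k^2$ applications of Lemma~\ref{lem:switch} we reach a $\{0,1\}$-matrix, and its graph satisfies the stated bound.
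\end{proof}

\end{document}
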